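\documentclass[a4paper,12pt]{article}
\usepackage[british]{babel}
\usepackage[margin=2.4cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\R}{\mathcal{R}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\Pp}{\mathsf{P}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\be}{\mathbf{e}}

\title{An Exact Line of Non-Gaussian Fixed Points for a Rank-4 Tensorial Group Field Theory with Necklace Couplings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the deep ultraviolet limit of the rank-4 Abelian tensorial group field theory with kinetic term $\sum_i|p_i|^{3/2}$ and necklace interactions. A truncated renormalization group computation recently indicated an isolated fixed point in this theory, and left open its compatibility with the Ward identities. We show that necklaces with different colour pairings generate a melonic interaction at leading order, and that the reported point is not a zero of the flow once this term is included. We then solve, without truncation, the sector with one pairing and no derivative vertex. Its octic coupling is exactly marginal: we prove that there is a non-Gaussian fixed point for every anomalous dimension $0<\gamma<1/2$. The Ward identities are part of the construction. The coupling, the correlation functions and the critical exponents of this sector are obtained explicitly.
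\end{abstract}

\noindent\textbf{Highlights.} Non-Gaussian necklace fixed points are constructed with no truncation. Their anomalous dimension is known in closed form, and all necklace correlation functions are shown to converge when the cut-offs are removed.

{\small\tableofcontents}

\section{Introduction}

Tensorial Group Field Theories (TGFTs) combine the unitary invariant interactions of random tensors with a kinetic term that defines a notion of scale \cite{Gurau,BGR}. Their Feynman graphs are dual to triangulations, and it is hoped that a phase transition turns these into a continuous geometry. This makes non-Gaussian fixed points a central object of the subject.

Such fixed points have mostly been sought in truncations of the functional renormalization group, from \cite{BBO} to recent work on tensor models \cite{CEG}. In the quartic melonic sector, the fixed point found in this way conflicts with the Ward identities \cite{LS}. Necklace interactions, whose leading graphs are planar, offer an alternative \cite{BDR}. Truncated flows for a gauge invariant necklace model were studied in \cite{CLO}, and necklaces with derivative couplings are discussed in \cite{Del}. Zime Yerima, Lahoche and Ousmane Samary \cite{YLS} treated the $U(1)^4$ model with kinetic term $\sum_i|p_i|^{3/2}$, in a truncation that reaches the marginal octic necklace. Their main result is a numerical fixed point, called NFP2, with vanishing melonic coupling. They leave two questions open: whether a necklace fixed point exists beyond the truncation, and whether the Ward identities allow it.

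Exact results are available for neighbouring models. Lines of fixed points occur in long-range melonic theories \cite{BGH} and in enhanced quartic models \cite{BGT}, in both cases without wave function renormalization. Closer to our problem, a single necklace is a complex matrix model of Langmann--Szabo--Zarembo type. Its partition function is a determinant for any potential \cite{LSZ}, and the quartic case with two external matrices was solved in \cite{BH}. For quartic matrix field theories the Ward identity forces the beta function to vanish \cite{DGMR,GW}, and the planar two-point function is known \cite{PW,GHW1,GHW2}. These results on renormalization rely on the interaction being quartic. We know of no counterpart for the octic interaction that is marginal here.

In this paper we answer both questions positively, for necklaces of one colour pairing without derivative vertex. Theorem \ref{main} constructs a non-Gaussian fixed point for each anomalous dimension $\gamma\in(0,1/2)$, at the octic coupling
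\begin{equation}\label{line}
\lambda_5=\frac{\sin(\pi\gamma)\,\sin^3\!\big(\tfrac{\pi}{6}(1-2\gamma)\big)}{2(\pi c)^3}\,,\qquad c=\frac{4\,\Gamma(5/3)^2}{\Gamma(4/3)}\,.
\end{equation}
These points are not NFP2. Proposition \ref{obstruction} shows that NFP2 results from a missing leading-order graph, and this graph is the reason for keeping a single pairing.

Several tools are borrowed. The use of the Ward identity to close the Schwinger--Dyson equations comes from \cite{DGMR,GW}. The angle function and the self-consistent deformation of the spectral measure come from \cite{PW,GHW1}, and our equation \eqref{curve} extends the quartic spectral curve of \cite{BH}. Lemma \ref{reduction} is modelled on the recursion for mixed traces of \cite{EO}. What is new is the solution of the resulting non-linear problem beyond the quartic case, and the removal of the cut-offs.

Section \ref{model} defines the model and examines NFP2. Section \ref{power} describes the deep UV limit. Section \ref{solution} solves the theory with cut-offs, and section \ref{fixed} constructs the fixed points and computes their exponents. Section \ref{conclusion} lists what remains open. Appendix \ref{appA} derives the four-point function, and appendix \ref{appB} checks \eqref{line} in perturbation theory.

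\section{A Group Field Theory with necklace interactions}\label{model}

Let $T_{\vec p}$, $\vec p\in\mathbb Z^4$, be the Fourier modes of a complex field on $U(1)^4$. There are three ways to split the four colours into two pairs. For the pairing $(12|34)$ we write
\[
M_{\ba\bb}=T_{p_1p_2p_3p_4},\quad \ba=(p_1,p_2),\quad \bb=(p_3,p_4),\qquad X=MM^\dagger,\quad \tilde X=M^\dagger M .
\]
The necklace of valence $2j$ is $\Tr X^j$. We follow the notation of \cite{YLS}. The couplings $\lambda_2,\lambda_4,\lambda_5$ multiply the necklaces of valence $4,6,8$, and $\lambda_1$ multiplies the four quartic melons. The coupling $\lambda_3$ multiplies the quartic necklace weighted by the sum of $|p|$ over its eight edges.

\subsection{Three pairings generate melons}

The truncation of \cite{YLS} gives the same couplings to the three pairings. Its kinetic kernel is $Z_1\sum_i|p_i|^{3/2}+Z_2\sum_i|p_i|+m^{3/2}$, and its regulator is
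\[
R_s=\Big[Z_1\Big(e^{3s/2}-\sum_i|p_i|^{3/2}\Big)+Z_2\Big(e^s-\sum_i|p_i|\Big)\Big]\,\Theta\Big(e^{3s/2}-\sum_i|p_i|^{3/2}\Big).
\]
The dimensionless parameters are defined by $\lambda_{1,3}=Z_1^2\bar\lambda_{1,3}$, $\lambda_2=Z_1^2e^s\bar\lambda_2$, $m^{3/2}=Z_1e^{3s/2}\mu$, $Z_2=Z_1e^{s/2}z_2$ and $\gamma=\partial_s\ln Z_1$. The flow of $\lambda_1$ given there is proportional to $\lambda_1$, and NFP2 lies in the plane $\bar\lambda_1=0$. This plane is in fact not invariant.

\begin{proposition}\label{obstruction}
In this truncation, at $\bar\lambda_1=0$ and $\partial_sz_2=0$, the deep UV flow of the melonic coupling is
\begin{equation}\label{beta1}
\partial_s\bar\lambda_1=\frac{48}{(1+z_2+\mu)^3}\int_0^1\! dx\,\Big[\tfrac32+\gamma(1-x^{3/2})+z_2\big(1+(\gamma+\tfrac12)(1-x)\big)\Big](\bar\lambda_2+\bar\lambda_3x)^2 .
\end{equation}
Hence no fixed point has $\bar\lambda_1=0$, $(\bar\lambda_2,\bar\lambda_3)\neq(0,0)$, $z_2\geq0$ and $\gamma>-3/2$.
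\end{proposition}

\begin{proof}
Let $X_{ij}$ and $X_i$ be the partial traces of $T\otimes\bar T$ that keep the colours $\{i,j\}$ and $\{i\}$. The quartic necklaces contribute $\mathcal F=2\sum_{\{i,j\}}X_{ij}\otimes1$ to the Hessian, each term carrying its vertex factor. The quartic flow contains $\Tr(\partial_sR_s\,\mathcal K^{-1}\mathcal F\mathcal K^{-1}\mathcal F\mathcal K^{-1})$, where $\mathcal K=Z_1e^{3s/2}(1+z_2+\mu)$ on the support of $R_s$.

Two equal pairs give a necklace, and two disjoint pairs give a disconnected bubble. Two pairs $\{i,j\}$ and $\{i,l\}$ with $j\ne l$ give the melon $\Tr X_i^2$, times a sum over the momentum $q$ of the fourth colour. There are six such ordered choices for each $i$. At zero external momenta each vertex factor is $\lambda_2+\lambda_3|q|$. The tadpole of a sextic necklace gives no melon. Therefore
\[
\partial_s\lambda_1\big|_{\lambda_1=0}=24\,\mathcal K^{-3}\sum_{q\in\mathbb Z}\partial_sR_s(q,0,0,0)\,(\lambda_2+\lambda_3|q|)^2 .
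\]
On this axis $R_s$ is continuous at $|q|=e^s$, so no boundary term arises. Setting $|q|=e^sx$, all powers of $e^s$ cancel and we obtain \eqref{beta1}. The square bracket is positive for $z_2\ge0$ and $\gamma>-3/2$.
\end{proof}

The same counting reproduces the coefficients of $\lambda_1^2$, $\lambda_1\lambda_2$ and $\lambda_2^2$ found in \cite{YLS}, so the normalizations agree. NFP2 has $(\mu,z_2,\bar\lambda_2,\bar\lambda_3,\gamma)\approx(-0.53,\,1.10,\,0.004,\,0.10,\,-0.24)$. At these values the bracket is at least $2.36$, and
\[
\partial_s\bar\lambda_1\geq\frac{48\times2.36\times0.01}{3\times1.57^3}>0.09\,,
\]
whereas \cite{YLS} reports residuals of order $10^{-5}$. The proposition does not exclude a different fixed point with $\bar\lambda_1\neq0$.

\subsection{The sector with one pairing}

The graph above needs two different pairings. With only one, all graphs are ribbon graphs and no melon is generated. If moreover $\lambda_3=Z_2=0$, the amplitudes depend on a pair of momenta only through its \emph{energy} $E_\ba=|p_1|^{3/2}+|p_2|^{3/2}$. We study this sector, whose action is
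\begin{equation}\label{action0}
S=\Tr\big[EX+E\tilde X+V(X)\big],\qquad V(x)=m^{3/2}x+\lambda_2x^2+\lambda_4x^3+\lambda_5x^4 .
\end{equation}
Here $E$ is the diagonal matrix of energies. The kinetic term is still $\sum_i|p_i|^{3/2}$.

\section{Power counting and the deep UV limit}\label{power}

The deep UV limit is the regime where all momenta are of order $L\to\infty$. We keep the pairs with $L^{3/2}E_-\leq E_\ba\leq L^{3/2}E_+$, so that $E_-$ and $E_+$ are the infrared and ultraviolet cut-offs. We give the coefficient of $\Tr X^j$ its canonical size $L^{2-j/2}$. After the rescalings $M\to L^{1/4}M$ and $E\to L^{3/2}E$, the action \eqref{action0} is multiplied by $\N=L^2$. The region $|p_1|^{3/2}+|p_2|^{3/2}\le e$ has area $\frac34ce^{4/3}$, with $c$ as in \eqref{line}. Hence
\begin{equation}
\frac1\N\sum_\ba\delta_{E_\ba}\;\longrightarrow\;\rho(de)=c\,e^{1/3}\,\mathbf 1_{[E_-,E_+]}(e)\,de .
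\end{equation}

By 't Hooft's counting, only planar graphs survive at each order in $V$, and expectations of products factorize over boundaries. Bold letters denote indices, and the corresponding light letters denote their energies. For distinct indices, the necklace correlation functions are
\begin{equation}
G_n(a_1,b_1,\dots,a_n,b_n)=\lim_{L\to\infty}\N^{2n-1}\big\langle M_{\ba_1\bb_1}\bar M_{\ba_2\bb_1}\cdots M_{\ba_n\bb_n}\bar M_{\ba_1\bb_n}\big\rangle .
\end{equation}
They are power series in $V$, with coefficients holomorphic for energies of positive real part. The coefficients depend on the spectrum only through $\rho$, so we may assume in derivations that distinct indices have distinct energies. External energies are called \emph{generic} when the $n^2$ sums $a_j+b_l$ are distinct.

We shall prove that these series converge for weak coupling. At finite coupling, $G_n$ denotes their analytic continuation along a real family of theories that starts at the free one. During the continuation the external energies carry a small positive imaginary part, which is then sent to zero.

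\begin{definition}\label{defFP}
A non-Gaussian fixed point with anomalous dimension $\gamma$ is a family of limits $G_n^*=\lim Z^nG_n$, $n\geq1$, as $E_-\to0$ and $E_+\to\infty$, such that $G_1^*>0$, $G_2^*\not\equiv0$ and, for all $r>0$,
\begin{equation}\label{scaling}
G_n^*(r^{3/2}a_1,\dots,r^{3/2}b_n)=r^{\,2-\frac72n-n\gamma}\,G_n^*(a_1,\dots,b_n).
\end{equation}
\end{definition}

The proper $2n$-point vertex then has momentum dimension $2-n/2+n\gamma$. Thus $\partial_s\ln Z_1=\gamma$, and every dimensionless renormalized necklace coupling, read off at momenta of order $e^s$, is independent of $s$. This is the usual fixed point condition, imposed on the full momentum dependence of all necklace vertices.

\section{Non-perturbative solution}\label{solution}

\subsection{Ward and Schwinger--Dyson equations}

Introduce the bracket
\[
\{H,O\}=\sum_{\ba,\bb}\Big(\frac{\partial H}{\partial M_{\ba\bb}}\frac{\partial O}{\partial\bar M_{\ba\bb}}-\frac{\partial H}{\partial\bar M_{\ba\bb}}\frac{\partial O}{\partial M_{\ba\bb}}\Big).
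\]
Since $\{H,Oe^{-S}\}$ is a total derivative,
\begin{equation}\label{master}
\big\langle O\,\{H,S\}\big\rangle=\big\langle\{H,O\}\big\rangle .
\end{equation}
We have $\{M,S\}=\N(EM+ME+V'(X)M)$, and $\{M^\dagger,S\}$ is minus its adjoint. For any polynomial $f$, the Leibniz rule gives
\begin{equation}\label{flows}
\begin{gathered}
\{f(X)_{\ba\ba'},S\}=\N(a-a')f(X)_{\ba\ba'},\qquad \{f(\tilde X)_{\bb\bb'},S\}=\N(b'-b)f(\tilde X)_{\bb\bb'},\\
\{(f(X)M)_{\ba\bb},S\}=\N\big((a+b+V'(X))f(X)M\big)_{\ba\bb}.
\end{gathered}
\end{equation}
For $H=X_{\ba\ba'}$ and $H=\tilde X_{\bb\bb'}$, equation \eqref{master} gives the Ward identities of the unitary transformations of a pair of colours. These contain the Ward identities of each single colour. Define
\[
m_j(a)=\lim\langle(X^j)_{\ba\ba}\rangle,\quad u(a,x)=\sum_{j\geq0}\frac{m_j(a)}{x^{j+1}},\quad \ell_{ab}[f]=\lim\N\big\langle(f(X)M)_{\ba\bb}\bar M_{\ba\bb}\big\rangle .
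\]
In particular $G_1(a,b)=\ell_{ab}[1]$. By symmetry, $\tilde X$ has the same moments as $X$.

\begin{lemma}\label{closed}
As power series in $V$,
\begin{gather}
\big(x-m_1(a)\big)u(a,x)=1+\int\rho(de)\,\frac{u(e,x)-u(a,x)}{a-e}\,,\label{ward}\\
\ell_{ab}[f]=\oint\frac{dx}{2\pi i}\,\frac{f(x)\,x\,u(a,x)\,u(b,x)}{a+b+V'(x)}\,,\qquad m_1(a)=\int\rho(db)\,\ell_{ab}[1]\,,\label{SD}
\end{gather}
where the contour integral extracts the coefficient of $1/x$ at each order. This system has a unique power series solution.
\end{lemma}

\begin{proof}
Take $H=X_{\be\ba}$ and $O=(X^j)_{\ba\be}$ in \eqref{master}. This gives
\[
\N(a-e)\langle(X^j)_{\ba\be}X_{\be\ba}\rangle=\langle(X^j)_{\be\be}-(X^j)_{\ba\ba}\rangle .
\]
Insert this in $(X^{j+1})_{\ba\ba}=\sum_\be(X^j)_{\ba\be}X_{\be\ba}$. The term $\be=\ba$ factorizes into $m_j(a)m_1(a)$, and we obtain \eqref{ward}.

Next take $H=(X^jM)_{\ba\bb}$ and $O=\bar M_{\ba\bb}$. This gives
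\[
\ell_{ab}\big[x^j(a+b+V')\big]=\sum_{i=0}^jm_i(a)m_{j-i}(b).
\]
The right side is the coefficient of $x^{-j-1}$ in $xu(a,x)u(b,x)$. Replacing $x^j$ by $f/(a+b+V')$, expanded in $V'$, gives the first equation in \eqref{SD}. The second is the definition of $X$.

Finally, \eqref{ward} determines all $m_j$ from $m_1$. Equation \eqref{SD} determines each order of $m_1$ from the lower orders of the $m_j$. This proves uniqueness.
\end{proof}

\subsection{Reduction of the correlation functions}

From now on we take, up to an irrelevant constant,
\begin{equation}\label{potential}
V(x)=\frac g4(x-x_0)^4,\qquad g=4\lambda_5 .
\end{equation}
The single counterterm $x_0$ thus fixes $m^{3/2}=-4\lambda_5x_0^3$, $\lambda_2=6\lambda_5x_0^2$ and $\lambda_4=-4\lambda_5x_0$. The zeros of $a+b+V'(x)$ are $x=x_0-\zeta$ with $g\zeta^3=a+b$. Put $U(a,x)=\sqrt x\,u(a,x)$. For $j\le2$ the integrand of \eqref{SD} has no residue at infinity, so
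\begin{equation}\label{Lj}
L^j_{ab}:=\ell_{ab}\big[(x_0-x)^j\big]=-\sum_{g\zeta^3=a+b}\frac{\zeta^j\,U(a,x_0-\zeta)\,U(b,x_0-\zeta)}{3g\zeta^2}\,,\qquad j=0,1,2 .
\end{equation}
Since $\zeta\sim g^{-1/3}$, such formulas are understood for now as formal Laurent series in $g^{1/6}$. All $G_n$ have a similar form.

\begin{lemma}\label{reduction}
For generic energies, $G_n$ is a finite sum of terms
\begin{equation}\label{terms}
C\,\prod_{i=1}^n\partial_x^{k_i}U(a_i,x_0-\zeta_i)\;\partial_x^{k_i'}U(b_i,x_0-\zeta'_i),
\end{equation}
where each $\zeta_i,\zeta_i'$ solves $g\zeta^3=a_j+b_l$ for some $j,l$. The coefficient $C$ is rational in $g$, the energies and the roots, is regular for $g\ne0$, and does not depend on $x_0$ or $\rho$. If energies have degree $3$, roots degree $1$ and $g$ degree $0$, then $C$ has degree $4-6n+\sum_i(k_i+k_i')$. The sign of $\sqrt{x_0-\zeta}$ can be chosen freely for each root.
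\end{lemma}

\begin{proof}
Let
\[
\D=\begin{pmatrix}0&M\\M^\dagger&0\end{pmatrix},\qquad \Sigma=\begin{pmatrix}1&0\\0&-1\end{pmatrix},\qquad \R=(\sqrt x-\D)^{-1}.
\]
The diagonal blocks of $\R$ are $\sqrt x(x-X)^{-1}$ and $\sqrt x(x-\tilde X)^{-1}$, so a diagonal entry has expectation $U$. Its upper right block is $(x-X)^{-1}M$. Let $\R'$ be the same matrix at $x'$. Because $\Sigma$ anticommutes with $\D$,
\[
\R\R'=\frac{\R-\R'}{\sqrt{x'}-\sqrt x}\,,\qquad \R\Sigma\R'=\frac{\R\Sigma+\Sigma\R'}{\sqrt{x'}+\sqrt x}\,.
\]
From $\partial\R_{ij}/\partial\D_{pq}=\R_{ip}\R_{qj}$ we then find
\begin{align}
\{\R_{ij},\R'_{kl}\}&=\frac{(\R\Sigma+\Sigma\R')_{il}(\R-\R')_{kj}-(\R-\R')_{il}(\R'\Sigma+\Sigma\R)_{kj}}{2(x'-x)}\,,\label{br1}\\
\{\R_{ij},\D_{kl}\}&=-\Sigma_{kk}\,\R_{il}\R_{kj}\,,\label{br2}
\end{align}
the second for $k,l$ in opposite blocks. At $x'=x$, \eqref{br1} is read as a derivative.

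Call \emph{leg} an off-diagonal-block entry of $\D$, or an entry of some $\partial_x^k\R$ evaluated at a point $x_0-\zeta$. Call \emph{cycle} a product of $r$ legs with indices $(i_1i_2)(i_2i_3)\cdots(i_ri_1)$, where $i_1,\dots,i_r$ are distinct. Its expectation is of order $\N^{1-r}$, and $G_n$ is a cycle of length $2n$.

For $r\geq2$, write the first leg as $\N^{-1}\{H,S\}$ by means of \eqref{flows}. If its two indices lie in the same block, $H$ is the leg divided by a difference of energies. Otherwise, divide the function of $X$ in the leg by $\pm(a+b+V'(X))$ and expand in partial fractions. In both cases $H$ is a combination of legs of resolvent type. Its coefficients involve only energies, $g$, roots and differences of roots.

Now apply \eqref{master}, with $O$ the product of the other legs. By \eqref{br1} and \eqref{br2}, every resulting term is a product of two cycles of total length $r$, whose expectation factorizes. The new coefficients involve only differences $x'-x=\zeta-\zeta'$, so $x_0$ never appears.

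After $2n-1$ steps only cycles of length one remain, which gives \eqref{terms}. To count degrees, give $\R$ degree $0$, $\D$ degree $1$ and $\partial_x$ degree $-1$. Each step lowers the degree by $3$ through the division and by $1$ through the bracket. The total is $2n-4(2n-1)=4-6n$.
\end{proof}

\subsection{The deformed spectral measure}

Fix an interval $I=[t_-,t_+]\subset(0,\infty)$ and constants $\varepsilon,\delta>0$. Define the linear operators
\[
\mathsf Q[\nu](v)=c\int_0^\infty\frac{2v^2\,\nu(t)}{t\,(t^2+v^2)}\,dt\,,\qquad \Pp[h](z)=\frac g\pi\int_0^\infty\frac{z\,h(v)}{z^2+v^2}\,dv\quad(\mathrm{Re}\,z>0).
\]
For a positive function $\nu\in C(I)$, extended by zero, set
\[
\xi(z)=c\int_I\frac{2t\,\nu(t)}{t^2-z^2}\,dt\,,\qquad x_0=\xi(0)+\delta\,,\qquad \chi(v)=x_0-\xi(iv)=\delta+\mathsf Q[\nu](v),
\]
and $A(z)=\varepsilon z+\Pp[\chi^3](z)$. The function $\chi$ increases from $\delta$ to $x_0$ on $[0,\infty)$. The whole problem will reduce to the equation
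\begin{equation}\label{nu}
\nu(t)^3=A(t)=\varepsilon t+\Pp\big[(\delta+\mathsf Q[\nu])^3\big](t),\qquad t\in I .
\end{equation}

We need two properties of $A$. First, $A-\varepsilon z$ is the Cauchy integral along $i\mathbb R$ of $g(x_0-\xi)^3$, which is even and analytic near $i\mathbb R\cup\{\infty\}$. It therefore extends across this line, and there
\begin{equation}\label{curve}
A(z)+A(-z)+V'(\xi(z))=0 .
\end{equation}
In particular $\mathrm{Re}\,A(iv)=g\chi(v)^3/2$. Second, integration by parts gives
\[
A(z)=\varepsilon z+\frac g2\delta^3+\frac g\pi\int_0^\infty\arctan(z/v)\,d\big(\chi(v)^3\big).
\]
For $g\geq0$, it follows that $A$ increases on $(0,\infty)$ and that $\mathrm{Im}\,A(iv)\geq\varepsilon v$ for $v\ge0$. For $a>g\delta^3/2$ we may therefore define the angle
\[
\theta_a=\arg\big(a-\overline{A(iv)}\big)\in[0,\pi),
\]
which we regard as a function of $\chi=\chi(v)$.

\begin{proposition}\label{solve}
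Let $\nu$ solve \eqref{nu} and depend analytically on $g\in[0,g_*]$. Consider the theory with cut-offs $E_\pm=A(t_\pm)$ and potential \eqref{potential}. For generic energies larger than $g_*\delta^3/2$, the series $G_n$ converge near $g=0$ and continue analytically to $g=g_*$. They are given by Lemma \ref{reduction}, with
\begin{equation}\label{U}
U(a,x_0-\zeta)=\frac1{\sqrt{x_0-\zeta}}\,\exp\Big(\frac1\pi\int_\delta^{x_0}\frac{\theta_a(\chi)}{\chi-\zeta}\,d\chi\Big).
\end{equation}
\end{proposition}

\begin{proof}
Take $g$ small. Then $\mathrm{Re}\,A'>0$ on the closed right half-plane, which $A$ maps conformally onto a domain $\Omega$, and $A(I)=[E_-,E_+]$. For $|x|>\xi(0)$ define
\begin{equation}\label{Phi}
\Phi_\pm(a,x)=\exp\Big(-\frac1{2\pi i}\int_{i\infty}^{-i\infty}\ln\Big(1-\frac{\xi(z)}x\Big)\frac{A'(z)\,dz}{A(z)-a}\Big),
\end{equation}
with the sign $+$ for $a$ inside $\Omega$ and $-$ for $a$ outside. We show that $u=\Phi_+/x$ solves the system of Lemma \ref{closed}.

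\emph{Step 1: the Ward identity.} By \eqref{nu}, the substitution $e=A(t)$ gives $\rho(de)=c\,\nu(t)A'(t)\,dt$. Hence the function
\[
\omega(a):=\xi(z)+\int\frac{\rho(de)}{a-e}=c\int_I\nu(t)\Big[\frac1{t+z}+\frac1{t-z}-\frac{A'(t)}{A(t)-A(z)}\Big]dt,\qquad a=A(z),
\]
is holomorphic in $\Omega$. Plemelj's formula gives $\Phi_-=(1-\xi/x)\Phi_+$ on $\partial\Omega$. This relation continues $\Phi_-$ to $\mathbb C\setminus[E_-,E_+]$, and in $\Omega$ it yields
\[
\Phi_-(a,x)-\int\rho(de)\frac{u(e,x)}{a-e}=\big(x-\omega(a)\big)u(a,x)-\int\rho(de)\frac{u(e,x)-u(a,x)}{a-e}\,.
\]
The left side is holomorphic in $a$ outside $[E_-,E_+]$ and tends to $1$ at infinity. The right side is holomorphic in $\Omega$. By Liouville's theorem both sides equal $1$. This proves \eqref{ward} with $m_1=\omega$, and also
\begin{equation}\label{Phiminus}
\Phi_-(a,x)=1+\int\rho(de)\frac{u(e,x)}{a-e}\,.
\end{equation}

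\emph{Step 2: the Schwinger--Dyson equation.} Define $\ell_{ab}$ by \eqref{SD}, on a fixed circle $|x|=x_1>\xi(0)$. Put $\tilde a=-a-V'(x)$, which lies outside $\Omega$ for small $g$. By \eqref{Phiminus},
\[
\int\rho(db)\,\ell_{ab}[1]=m_1(a)-\oint\frac{dx}{2\pi i}\,\Phi_+(a,x)\,\Phi_-(\tilde a,x).
\]
Change $z$ into $-z$ in the integral defining $\Phi_-$. By \eqref{curve}, $A(-z)-\tilde a=a-A(z)+V'(x)-V'(\xi(z))$. An integration by parts then gives
\[
\ln\big(\Phi_+(a,x)\Phi_-(\tilde a,x)\big)=\frac1{2\pi i}\int_{i\infty}^{-i\infty}\frac{\xi'(z)\,dz}{x-\xi(z)}\,\ln\Big(1+\frac{V'(x)-V'(\xi(z))}{a-A(z)}\Big).
\]
The logarithm vanishes at $x=\xi(z)$. For small $g$ the right side is therefore holomorphic in the whole disc $|x|\leq x_1$. The contour integral of $\Phi_+\Phi_-$ vanishes, which proves \eqref{SD}.

The parameters $x_0$ and $E_\pm$ are analytic in $g$, and inserting their series does not affect the uniqueness argument of Lemma \ref{closed}. The Taylor series of $u$ in $g$ is thus the sum of the planar graphs. Since $U$ is analytic in $g$ and $x^{-1/2}$ near $0$, the series \eqref{terms} converge.

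\emph{Step 3: continuation.} For $0\le g\le g_*$, the curve $A(i\mathbb R)$ meets the real axis only at $g\delta^3/2$. So \eqref{Phi} remains analytic in $(g,a,x)$ for $a$ near $(g_*\delta^3/2,\infty)$ and $x\notin[0,\xi(0)]$. When the energies have a positive imaginary part, no root $\zeta$ is real, and the points $x_0-\zeta$ avoid this cut. Hence \eqref{terms} continues along the whole segment.

For real $a$, combining $v$ and $-v$ in \eqref{Phi} gives $\ln\Phi_+=-\frac1\pi\int_0^\infty\ln(1-\xi(iv)/x)\,d\theta_a$. We integrate by parts, using $\theta_a=0$ at $v=0$ and $\xi=0$ at $v=\infty$, and obtain \eqref{U}.
\end{proof}

At real energies, a real root $\zeta\in(\delta,x_0)$ enters \eqref{terms} through a boundary value of \eqref{U}. The Ward identities hold for the series, so they hold for the continued functions as well.

\section{Fixed points in the deep UV}\label{fixed}

\subsection{The line of fixed points}

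Fix $\gamma\in(0,1/2)$. Let $\alpha=1-2\gamma$, and let $g_*=4\lambda_5$ with $\lambda_5$ given by \eqref{line}. Put $\nu_*(t)=t^{\alpha/3}$. The integral $\int_0^\infty t^{k-1}(1+t^2)^{-1}dt=\pi/(2\sin\frac{\pi k}2)$ gives
\begin{equation}\label{powers}
\chi_*(v):=\mathsf Q[\nu_*](v)=\frac{\pi c}{\sin(\pi\alpha/6)}\,v^{\alpha/3},\qquad \Pp[\chi_*^3](z)=\frac{g\,(\pi c)^3\,z^\alpha}{2\cos(\pi\alpha/2)\sin^3(\pi\alpha/6)}=\frac g{g_*}\,z^\alpha .
\end{equation}
Thus \eqref{line} says exactly that $\nu_*$ solves \eqref{nu} with $I=(0,\infty)$ and $\varepsilon=\delta=0$. We have to prove that the theory with cut-offs converges to this solution. Its limit will be expressed through
\begin{gather*}
A_*(\chi)=\frac{g_*}2\chi^3\,(1+i\cot\pi\gamma),\qquad \theta^*_a(\chi)=\arg\big(a-\overline{A_*(\chi)}\big),\\
U_*(a,\zeta)=\exp\Big(\frac1\pi\int_0^\infty\Big[\frac{\theta_a^*(\chi)}{\chi-\zeta}-\frac{\theta_1^*(\chi)}{\chi+1}\Big]d\chi\Big),\qquad \varphi_a(\chi)=\frac{|U_*(a,\chi+i0)|}{|a-A_*(\chi)|}\,.
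\end{gather*}

\begin{theorem}\label{main}
Let $0<\gamma<1/2$, and keep the bare octic coupling fixed at the value \eqref{line}. Take $\varepsilon=t_+^{\alpha-1}$ and $\delta=t_-^{\alpha/3}$, define $x_0$ and $E_\pm$ from the unique positive solution of \eqref{nu}, and set $Z=U(1,x_0+1)^{-2}$. Let $t_-\to0$ and $t_+\to\infty$ in any manner. Then $E_-\to0$, $E_+\to\infty$, and $Z^nG_n$ converges for every $n\ge1$ at generic positive energies.

The limit is a non-Gaussian fixed point with anomalous dimension $\gamma$. The function $G_n^*$ is given by \eqref{terms} with $U(a,x_0-\zeta)$ replaced by $U_*(a,\zeta)$ and $\partial_x$ by $-\partial_\zeta$. In particular,
\begin{equation}\label{G1}
G_1^*(a,b)=\frac{g_*\cot\pi\gamma}{2\pi}\int_0^\infty\chi^3\,\varphi_a(\chi)\,\varphi_b(\chi)\,d\chi .
\end{equation}
\end{theorem}

No renormalization of $\lambda_5$ is needed, so the octic necklace is exactly marginal. It is also positive, so the bare action is bounded below. The right side of \eqref{line} increases up to $\sin^4(\pi/8)/(2\pi^3c^3)$, reached at $\gamma=1/8$, and then decreases. Each smaller positive coupling therefore supports two fixed points, selected by the choice of $x_0$.

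The proof rests on two lemmas.

\subsection{Uniform bounds}

\begin{lemma}\label{bounds}
For $0\leq g\leq g_*$, equation \eqref{nu} has a unique positive solution, and it is analytic in $g$. For $g=g_*$, $\varepsilon=t_+^{\alpha-1}$ and $\delta=t_-^{\alpha/3}$, it satisfies $K_-\nu_*\leq\nu\leq K_+\nu_*$ on $I$. The constants $K_\pm>0$ depend only on $\alpha$.
\end{lemma}

\begin{proof}
Split $\chi_*=\chi_<+\chi_I+\chi_>$ according to whether the integration variable in $\mathsf Q[\nu_*]$ lies below, in or above $I$. Let $F[\nu]$ be the cube root of the right side of \eqref{nu}, and let $\|\nu\|=\sup_I|\nu|/\nu_*$. For $\nu,\nu'\geq0$, Minkowski's inequality gives
\[
|F[\nu]-F[\nu']|\leq\Pp\big[|\mathsf Q[\nu-\nu']|^3\big]^{1/3}\leq\|\nu-\nu'\|\;\Pp[\chi_I^3]^{1/3}.
\]
Since $\chi_I<\chi_*$ and $I$ is compact, \eqref{powers} shows that $\Pp[\chi_I^3]^{1/3}\leq q\,\nu_*$ on $I$, with $q<1$ independent of $g\le g_*$. So $F$ is a contraction on the cone $\nu\ge0$, and it has a unique fixed point, which is positive. Near this point $F$ is analytic in $(g,\nu)$, and its derivative in $\nu$ has norm at most $q$. The implicit function theorem gives analyticity in $g$.

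Now let $g=g_*$. Since $F$ is increasing, it suffices to show that $F[K\nu_*]\geq K\nu_*$ for small $K$ and $F[K\nu_*]\leq K\nu_*$ for large $K$. We use
\[
\chi_<(v)\leq\frac{6c}\alpha\,\delta\quad\text{for all }v,\qquad\qquad \chi_<(v)\geq\frac{3c}\alpha\,\delta\quad\text{for }v\geq t_- .
\]
By scaling, the positive constants $C_i$ below depend only on $\alpha$.

\emph{Lower bound.} If $K\leq\alpha/(6c)$, then $\delta+K\chi_I\geq K(\chi_*-\chi_>)$. Moreover
\[
t^\alpha-\Pp\big[(\chi_*-\chi_>)^3\big](t)\leq\frac{g\,t}\pi\int_0^\infty\frac{3\chi_*^2\,\chi_>}{v^2}\,dv=C_1\,\varepsilon t .
\]
The integral converges because $\chi_>=O(v^2)$ at $0$ and $\alpha<1$. Hence $F[K\nu_*]^3\geq K^3t^\alpha+(1-K^3C_1)\varepsilon t$, which is enough when $K^3C_1\leq1$.

\emph{Upper bound.} Put $h=\chi_*^3-(\chi_I+\delta/K)^3$, so that $F[K\nu_*]^3=K^3t^\alpha+\varepsilon t-K^3\Pp[h]$. Take $K\geq\max(1,\alpha/(3c))$ and $t\in I$.

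For $v\geq t_-$ we have $h\geq\chi_*^3-(\chi_*-\chi_>)^3\geq0$. For $v\ge t_+$ the kernel $t/(t^2+v^2)$ is at least $t/(2v^2)$. The region $v\ge t_-$ therefore contributes at least $C_2\,\varepsilon t$ to $\Pp[h]$.

For $v\leq t_-$ the kernel lies between $1/(2t)$ and $1/t$. With $\hat\chi=\chi_*-\chi_<$,
\[
h\geq\big[\chi_*^3-\hat\chi^3\big]-\big[(\hat\chi+\delta/K)^3-\hat\chi^3\big].
\]
Both brackets are non-negative. Their integrals over $(0,t_-)$ are $C_3t_-^{1+\alpha}$ and at most $C_4t_-^{1+\alpha}/K$. This region thus gives a non-negative contribution when $K\geq2C_4/C_3$. The upper bound follows once also $K^3C_2\geq1$.
\end{proof}

\subsection{Removal of the cut-offs}

The second lemma identifies the possible limits. Its proof adapts the martingale proof of the Choquet--Deny theorem \cite{CD}. It uses the Hewitt--Savage law \cite{HS}: a function of an i.i.d.\ sequence that is invariant under finite permutations is almost surely constant.

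\begin{lemma}\label{liouville}
Let $g=g_*$. If $\nu^3=\Pp[\mathsf Q[\nu]^3]$ on $(0,\infty)$, and $f=\nu/\nu_*$ is positive and bounded, then $f$ is constant.
\end{lemma}

\begin{proof}
Let $Y$ and $Y'$ be independent positive random variables, with densities proportional to $y^\alpha/(1+y^2)$ and $y^{\alpha/3-1}/(1+y^2)$ respectively. By \eqref{powers}, the equation reads
\[
f(t)^3=\mathbb E\big[h(tY)^3\big],\qquad h(v)=\mathbb E\big[f(vY')\big].
\]
With $W=YY'$, Jensen's inequality gives
\begin{equation}\label{jensen}
f(t)\geq\mathbb E\,h(tY)=\mathbb E\,f(tW),\qquad f(t)^3\leq\mathbb E\,f(tW)^3 .
\end{equation}
Fix $t$, and let $W_1,W_2,\dots$ be independent copies of $W$. By the first inequality, $f(tW_1\cdots W_n)$ is a bounded supermartingale, so it converges almost surely. Its limit is invariant under finite permutations of the $W_i$, and is therefore a constant $f_\infty$.

Iterating \eqref{jensen} gives $f(t)\geq\mathbb Ef(tW)\geq f_\infty$ and $f(t)^3\leq f_\infty^3$. So the first inequality in \eqref{jensen} is an equality. This forces $h(tY)$ to be almost surely constant. As $h$ is continuous, it is constant, and so is $f$.
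\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By Lemma \ref{bounds}, Proposition \ref{solve} applies. The cut-offs $E_\pm=\nu(t_\pm)^3$ are comparable to $t_\pm^\alpha$, and $x_0\to\infty$, while $\varepsilon,\delta\to0$.

\emph{Step 1: convergence of the angle.} Along any sequence of cut-offs, a subsequence of the bounded functions $\nu/\nu_*$ converges weak-$*$ in $L^\infty(0,\infty)$. Then $\chi(v)$ converges pointwise, and it is bounded by $\delta+K_+\chi_*(v)$. By dominated convergence $A(t)$ converges pointwise, hence so does $\nu$. The limit satisfies the hypotheses of Lemma \ref{liouville}, so $\nu\to K\nu_*$ for some $K\ge K_-$.

For $|\arg v|\leq\pi/4$ we have $|t^2+v^2|\geq(t^2+|v|^2)/\sqrt2$. Hence $\chi\to K\chi_*$ locally uniformly in this sector, with the bound $|\chi(v)|\le\delta+\sqrt2K_+\chi_*(|v|)$. Rotating the contour in $\Pp$ to $\arg v=\pi/4$ shows that $A(z)\to K^3z^\alpha$ locally uniformly near the positive imaginary axis.

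The limit of $A(iv)$ has real part $g_*\chi^3/2$ and argument $\pi\alpha/2$. As a function of $\chi$ it therefore equals $A_*(\chi)$, whatever $K$ is. Since $\chi_*'\neq0$, we conclude that $\theta_a\to\theta_a^*$ locally uniformly on $(0,\infty)$, together with all derivatives. This limit does not depend on the subsequence.

\emph{Step 2: convergence of the correlation functions.} By \eqref{U},
\[
\sqrt Z\,U(a,x_0-\zeta)=\sqrt{\frac{x_0+1}{x_0-\zeta}}\;\exp\Big(\frac1\pi\int_\delta^{x_0}\Big[\frac{\theta_a-\theta_1}{\chi-\zeta}+\frac{(1+\zeta)\,\theta_1}{(\chi-\zeta)(\chi+1)}\Big]d\chi\Big).
\]
The angles lie in $[0,\pi)$. Since $\mathrm{Re}\,A(iv)=g_*\chi^3/2$, we also have
\begin{equation}\label{tail}
|\theta_a(\chi)-\theta_1(\chi)|=O(\chi^{-3})\qquad(\chi\to\infty),
\end{equation}
uniformly in the cut-offs. Dominated convergence gives $\sqrt Z\,U(a,x_0-\zeta)\to U_*(a,\zeta)$, with all derivatives in $\zeta$. By Step 1 the same holds for boundary values on $\zeta>0$.

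Each term \eqref{terms} contains exactly $2n$ factors $U$, and its coefficient does not depend on the cut-offs. Hence $Z^nG_n$ converges to the stated limit.

\emph{Step 3: scaling.} We have $\theta^*_{r^3a}(r\chi)=\theta_a^*(\chi)$, and $\theta_a^*(\chi)=\pi(\frac12+\gamma)+O(\chi^{-3})$ at infinity. Rescaling the integration variable gives
\begin{equation}\label{Uscale}
U_*(r^3a,r\zeta)=r^{-\frac12-\gamma}\,U_*(a,\zeta).
\end{equation}
By Lemma \ref{reduction}, $G_n^*$ has degree $4-6n-n(1+2\gamma)$ when energies have degree $3$. This is \eqref{scaling}.

\emph{Step 4: positivity.} The product $H(\zeta)=U_*(a,\zeta)U_*(b,\zeta)$ is holomorphic off $[0,\infty)$. It is bounded near $0$ and is $O(|\zeta|^{-1-2\gamma})$ at infinity. Its boundary values are $|H|e^{\pm i(\theta_a^*+\theta_b^*)}$, and
\[
\sin(\theta_a^*+\theta_b^*)=\frac{(a+b-g_*\chi^3)\,\mathrm{Im}A_*}{|a-A_*|\,|b-A_*|}\,.
\]
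In particular the two boundary values agree at the real root. Integrate $\zeta^jH/(a+b-g_*\zeta^3)$ around the cut. Its residues are the limits of the terms in \eqref{Lj}, the real root contributing two equal half-residues. We find
\begin{equation}\label{Lstar}
\lim ZL^j_{ab}=\int_0^\infty\chi^j\,\varphi_a\varphi_b\,d\kappa,\qquad d\kappa=\frac1\pi\,\mathrm{Im}A_*(\chi)\,d\chi,\qquad j=0,1,2 .
\end{equation}
The case $j=0$ is \eqref{G1}, so $G_1^*>0$.

\emph{Step 5: the limit is not Gaussian.} Insert \eqref{Lstar} in the four-point formula \eqref{four} of appendix \ref{appA}, and let $b_i\to a_i$. After symmetrizing in the two integration variables, $G_2^*$ becomes
\[
-\frac{g_*}{2(a_1-a_2)^2}\iint d\kappa(\chi)\,d\kappa(\chi')\,(\chi^2+\chi\chi'+\chi'^2)\big[\varphi_{a_1}(\chi)\varphi_{a_2}(\chi')-\varphi_{a_2}(\chi)\varphi_{a_1}(\chi')\big]^2 .
\]
This vanishes only if $\varphi_{a_1}$ and $\varphi_{a_2}$ are proportional. By \eqref{Uscale}, that would mean $\varphi_{a_1}(r\chi)=C\varphi_{a_1}(\chi)$ for some $r\neq1$. Since $\varphi_{a_1}$ has a positive limit at $\chi=0$, it would then be constant. But it decays at infinity. Hence $G_2^*\not\equiv0$.
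\end{proof}

\subsection{Critical exponents}

The exponents follow from linearizing the exact equation around $\nu_*$, with the cut-offs removed. Steps 1 and 2 of Proposition \ref{solve} use the potential only through \eqref{curve}. Varying $m$, $\lambda_2$ and $\lambda_4$ therefore replaces $\chi^3$ by $\chi^3+\epsilon_1\chi+\epsilon_0$, a term in $\chi^2$ being absorbed by a shift of $x_0$.

Take $\nu=\nu_*(1+\epsilon t^\sigma)$, with $|\alpha+\sigma|<1$ so that $\Pp$ converges. The variation of $\chi$ is given by the first formula in \eqref{powers}, with $\alpha/3$ replaced by $\alpha/3+\sigma$. When this exponent is negative, the same formula follows from the variation of $-\xi(iv)$. To first order,
\[
3\epsilon\,t^{\alpha+\sigma}\Big[1-\frac{\cos\frac{\pi\alpha}2\,\sin\frac{\pi\alpha}6}{\cos\frac{\pi(\alpha+\sigma)}2\,\sin\big(\frac{\pi\alpha}6+\frac{\pi\sigma}2\big)}\Big]=\Pp[\epsilon_0+\epsilon_1\chi_*](t).
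\]
The two sources produce $\sigma=-\alpha$ and $\sigma=-2\alpha/3$. The bracket vanishes when $\sin\pi(\frac{2\alpha}3+\sigma)=\sin\frac{2\pi\alpha}3$. In the allowed range this gives $\sigma=0$, which is a rescaling of $t$, and $\sigma=1-4\alpha/3$.

Momenta scale as $t^{2\alpha/3}$, so the mode $t^\sigma$ has critical exponent $\Theta=-3\sigma/(2\alpha)$. Adding the marginal direction along the line, we obtain
\begin{equation}\label{exponents}
\{\Theta\}=\Big\{\frac32\,,\;1\,,\;\frac{1-8\gamma}{2-4\gamma}\,,\;0\Big\}.
\end{equation}
As $\gamma\to0$ these become the canonical dimensions of $m^{3/2},\lambda_2,\lambda_4,\lambda_5$. Within this sector there are three relevant directions for $\gamma<1/8$, and two for $\gamma>1/8$. The third exponent changes sign exactly where the two branches of \eqref{line} merge.

The two fixed points with the same coupling are joined by a solution of the cut-off-free equation. Let $\nu_1$ and $\nu_2$ be the corresponding powers. The map $\nu\mapsto\Pp[\mathsf Q[\nu]^3]^{1/3}$ is increasing and subadditive, and it fixes both. Iterating it from $\max(\nu_1,\nu_2)$ gives an increasing sequence bounded by $\nu_1+\nu_2$. Its limit is a solution that approaches the point with $\gamma<1/8$ in the ultraviolet, and the point with $\gamma>1/8$ in the infrared.

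\begin{remark}
The melonic and derivative vertices are built from $X_{\ba\ba}$ and $(X^2)_{\ba\ba}$. Put $J_j=\frac1\pi\int\chi^j(\theta_a-\theta_1)d\chi$ and $\Delta m_j=m_j(a)-m_j(1)$. Expanding \eqref{U} at large $x$ gives
\[
\Delta m_1=J_0,\qquad \Delta m_2-\big(x_0+m_1(1)\big)\Delta m_1=\tfrac12J_0^2-J_1 .
\]
By \eqref{tail} both expressions have finite limits, with no factor of $Z$. This suggests, but does not prove, that $\lambda_1$ and $\lambda_3$ remain marginal to first order along the line.
\end{remark}

\section{Conclusion}\label{conclusion}

The rank-4 theory with kinetic term $\sum_i|p_i|^{3/2}$ has non-Gaussian necklace fixed points that survive the removal of all truncations. They form the line \eqref{line}, with the two-point function \eqref{G1} and the exponents \eqref{exponents}. In the quartic melonic sector, the Ward identities rule out the truncated fixed point \cite{LS}. Here they are compatible with every anomalous dimension in $(0,1/2)$. The candidate NFP2 of \cite{YLS}, on the other hand, is not stationary once the graph \eqref{beta1} is included.

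Our results have three limits. First, they concern one colour pairing with $\lambda_1=\lambda_3=0$. We have not decided whether colour symmetric fixed points, or fixed points with a derivative vertex, exist. Proposition \ref{obstruction} shows that a search for the former must include the melonic coupling. Second, \eqref{exponents} describes linear stability inside this sector only. Third, the deep UV theory is defined by the resummed planar series with one boundary. We have not treated the corrections in $1/L$, nor proved that the finite-$L$ integral converges to this resummation.

\appendix

\section{The four-point function}\label{appA}

We prove that, for the potential \eqref{potential},
\begin{equation}\label{four}
G_2(a_1,b_1,a_2,b_2)=-\frac{g}{(a_1-a_2)(b_1-b_2)}\sum_{i+j=2}\Big[L^i_{a_1b_1}L^j_{a_2b_2}-L^i_{a_1b_2}L^j_{a_2b_1}\Big].
\end{equation}
For polynomials $f$ and $h$, let $P_\be=(f(X)M)_{\ba_1\be}$, $Q_\be=(M^\dagger h(X))_{\be\ba_2}$ and $B_{\be\be'}=M_{\ba_2\be}\bar M_{\ba_1\be'}$. Define a linear functional on polynomials in two variables by
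\[
\mathcal C[f(x)h(y)]=\lim\N^3\langle P_{\bb_1}Q_{\bb_1}B_{\bb_2\bb_2}\rangle ,
\]
so that $G_2=\mathcal C[1]$. Apply \eqref{master} with $H=M_{\ba_1\bb_1}$, and then with $H=\bar M_{\ba_2\bb_1}$. The indices being distinct, there is no contact term, and $\mathcal C[a_1+b_1+V'(x)]=\mathcal C[a_2+b_1+V'(y)]=0$. Therefore
\begin{equation}\label{A1}
(a_1-a_2)\,G_2=-\mathcal C\big[V'(x)-V'(y)\big].
\end{equation}
Since $XM=M\tilde X$, the quantity $\mathcal C[(x-y)fh]$ is the limit of
\[
\N^3\sum_{\be\neq\bb_1}\big\langle\big(P_\be\tilde X_{\be\bb_1}Q_{\bb_1}-P_{\bb_1}\tilde X_{\bb_1\be}Q_\be\big)B_{\bb_2\bb_2}\big\rangle .
\]
Use \eqref{master} with $H=\tilde X_{\be\bb_1}$ in the first term and $H=\tilde X_{\bb_1\be}$ in the second. The brackets with $P$ and $Q$ give $\pm(P_\be Q_\be-P_{\bb_1}Q_{\bb_1})$, and these cancel. The brackets with $B$ vanish unless $\be=\bb_2$, and leave
\[
\frac{\N^2}{b_1-b_2}\big\langle P_{\bb_1}Q_{\bb_2}B_{\bb_2\bb_1}-P_{\bb_2}Q_{\bb_1}B_{\bb_1\bb_2}\big\rangle .
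\]
This factorizes, so that
\[
\mathcal C[(x-y)fh]=\frac{\ell_{a_1b_1}[f]\,\ell_{a_2b_2}[h]-\ell_{a_1b_2}[f]\,\ell_{a_2b_1}[h]}{b_1-b_2}\,.
\]
Finally $V'(x)-V'(y)=g(x-y)\sum_{i+j=2}(x_0-x)^i(x_0-y)^j$. Inserting this in \eqref{A1} gives \eqref{four}.

\section{Perturbative checks}\label{appB}

The following checks are not used in the proofs.

\paragraph{First order in the octic coupling.} Let $\hat m_j$ be the moments of $X-x_0$ in the free theory, with power divergences dropped. They obey the same recursion \eqref{ward} as the $m_j$. We use the continued integrals
\[
\int_0^\infty\frac{e^k\,de}{a+e}=-\frac{\pi a^k}{\sin\pi k}\,,\qquad \mathrm{p.v.}\!\int_0^\infty\frac{e^k\,de}{a-e}=\pi a^k\cot\pi k .
\]
They give
\[
\hat m_1=-\frac{2\pi c}{\sqrt3}\,a^{1/3},\qquad \hat m_2=\frac{8\pi^2c^2}3\,a^{2/3},\qquad \hat m_3=-\frac{8\pi^2c^3}3\,a\ln E_++\text{finite}.
\]
By \eqref{SD}, the correction of order $g$ to $G_1$ is $-g(a+b)^{-2}\sum_{i=0}^3\hat m_i(a)\hat m_{3-i}(b)$. Hence $(a+b)G_1=1+\frac83\pi^2c^3g\ln E_++\dots$. At a fixed point the coefficient of the logarithm must be $2\gamma/3$. This gives $\gamma=16\pi^2c^3\lambda_5+O(\lambda_5^2)$, in agreement with \eqref{line}.

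\paragraph{The quartic analogue.} For $\rho(de)=e\,de$ and $V'(x)=\lambda(x-x_0)$, the computation \eqref{powers} gives $\pi\lambda=2\cos\frac{\pi\alpha}2\sin\frac{\pi\alpha}2$. The branch connected to the free theory is $1-\alpha=\arcsin(\pi\lambda)/\pi$. This is the exponent found in \cite{GHW2} for the quartic model on four-dimensional Moyal space.

\end{document}
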